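\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Br}{{\rm Br}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf The Links--Gould braid algebras\\ are defined on four strands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ denote the generic simple $U_q(\gl(1|D))$-module of dimension $2^D$, which underlies the Links--Gould invariant $LG^{D,1}$. The group algebra of the $n$-strand braid group acts on $V^{\otimes n}$. We show that for all $D\geq 1$ and $n\geq 4$, the kernel of this action is generated by the kernel on four strands. For $D=2$ this was conjectured by Marin and Wagner. Our starting point is a central element $Z$ that Nomura and Terwilliger introduced in order to construct spin models. We show that the relations behind $Z$ are exactly the three-strand relations of $V$. From this we find that a certain weight algebra for $U_q(\gl_3)$ is generated by two Casimir elements. This fact lets us build a $U_q(\gl_n)$-module from any solution of the four-strand relations, and we classify the modules that arise. Some open problems are included.
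\end{abstract}

\section{Introduction}

The Jones polynomial comes from a representation of the braid group whose image is the Temperley--Lieb algebra. This algebra is defined by relations on three strands. For most quantum link invariants, the defining relations of the corresponding algebra are not known. In \cite{LZ}, Lehrer and Zhang showed that four strands suffice for the 3-dimensional $U_q(\mathfrak{sl}_2)$-module. In \cite{CPVZ}, Cramp\'e, Poulain d'Andecy, Vinet, and Zaimi found the three-strand relations for every finite-dimensional simple $U_q(\mathfrak{sl}_2)$-module.
\medskip

\noindent The Links--Gould polynomial \cite{LG} is a two-variable link invariant that comes from a family of 4-dimensional modules for $U_q(\gl(2|1))$. It is the case $D=2$ of a sequence of invariants $LG^{D,1}$; see \cite{DW}. Let $LG_n$ denote the associated quotient of the braid group algebra for $D=2$. Its generators satisfy a cubic equation, and Ishii \cite{Ishii} found a relation on three strands. In \cite{MW}, Marin and Wagner found a further relation on four strands. They showed that these relations define a finite-dimensional algebra, which agrees with $LG_n$ for $n\leq 5$. They conjectured that it agrees with $LG_n$ for all $n$. They also conjectured a formula for $\dim LG_n$, which Anghel \cite{Anghel} proved. In \cite{GH}, Garoufalidis, Harper, Kashaev, Kohli, Song, and Tahar showed that skein relations of this kind evaluate the invariant on every link. As far as we know, the first conjecture of Marin and Wagner has remained open, and no presentation has been given for $D\geq 3$.
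\medskip

\noindent Our approach comes from algebraic graph theory. In \cite{NT}, Nomura and Terwilliger consider two matrices $A,B$ attached to a distance-regular graph. Both have eigenvalues
\begin{align*}
\vartheta_j=aq^{2j-D}+a^{-1}q^{D-2j}\qquad\qquad(0\leq j\leq D),
\end{align*}
and each is block tridiagonal on the eigenspaces of the other. Let $E_j$ and $E^*_j$ denote the primitive idempotents of $A$ and $B$. Their assumption is that
\begin{align}\label{eq:intro}
\sum_{j=0}^D(q+q^{-1}+\vartheta_j)E_jBE_j=\sum_{j=0}^D(q+q^{-1}+\vartheta_j)E^*_jAE^*_j.
\end{align}
The common value is a central element $Z$. From $Z$ they obtain the Askey--Wilson relations, then a braid relation, and finally a spin model.
\medskip

\noindent Our results are as follows. Let $\rho_n$ denote the action of the $n$-strand braid group algebra on $V^{\otimes n}$, where $V$ is the module for $LG^{D,1}$ with generic parameters. We will show that the image of $\rho_3$ is presented by the above conditions on $A,B$. We will show that
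\begin{align*}
\mbox{$\ker\rho_n$ is generated by $\ker\rho_4$}\qquad\qquad(D\geq1,\ n\geq4),
\end{align*}
and that $\ker\rho_4$ is not generated by $\ker\rho_3$. We will also show that the image of $\rho_n$ is the full centralizer of $V^{\otimes n}$, with dimension
\begin{align}\label{eq:dim}
\prod_{i=1}^{n-1}\prod_{j=1}^{n-1}\frac{i+j+D-1}{i+j-1}.
\end{align}
These facts are collected in Theorem \ref{thm:main}, and the conjecture of Marin and Wagner is Corollary \ref{cor:MW}. The three-strand relations are explicit. The four-strand relations are described only as the kernel of an explicit matrix representation. Along the way we answer a question from \cite{CPVZ}; see Remark \ref{rem:AWB}.
\medskip

\noindent We sketch the method. By Howe duality, $V^{\otimes n}$ is a weight space of a $U_q(\gl_n)$-module on which the Chevalley generators act bijectively. Given any solution $M$ of the four-strand relations, we try to make $M$ a weight space of such a module. At first sight this calls for relations on up to seven strands. The element $Z$ removes the difficulty: it leads to the fact that two adjacent Casimir elements generate all the operators on three strands, even after the weight is moved. To classify the resulting modules we use the twisted localization of Mathieu \cite{Mathieu}. A Howe duality with a generic weight was used in \cite{LTV} to study the Lawrence representations.
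\medskip

\noindent Section 2 fixes the notation and lists the results that we quote. Sections 3 and 4 concern $Z$ and the algebra on three strands. In Section 5 we introduce a category of $U_q(\gl_n)$-modules, and in Section 6 we show that it is semisimple. Section 7 gives the result about two Casimir elements. In Sections 8 and 9 we pass from four strands to $n$ strands. Section 10 contains the main theorem, and Section 11 lists some problems.

\section{Preliminaries}

Fix an integer $D\geq1$. Let $\F$ denote an algebraically closed field of characteristic $0$, and let $q,x\in\F$ be algebraically independent over $\mathbb Q$. We write $x=q^\alpha$, where $\alpha$ is a symbol. For $y\in\ZZ\alpha+\ZZ$ define
\begin{align*}
\la y\ra=q^y+q^{-y},\qquad \{y\}=q^y-q^{-y},\qquad [y]=\{y\}/\{1\}.
\end{align*}
To {\it specialize} at an integer $k$ means to replace $\alpha$ by $k$. An element of $\mathbb Q(q,x)$ is zero if and only if its specialization is zero for infinitely many $k$. For $j\in\ZZ$ define
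\begin{align*}
\vartheta_j=\la2\alpha+1-2j\ra,\qquad p_j=\la\alpha+1-j\ra,\qquad \tau_j=(-1)^jx^{2j}q^{-j(j-1)}.
\end{align*}
Note that $p_jp_{j+1}=\la1\ra+\vartheta_j$. The $\vartheta_j$ are mutually distinct, and so are the $\tau_j$. They are the scalars $\vartheta_j,\tau_j$ of \cite{NT}, with $a=q^{D-1}x^{-2}$.
\medskip

\noindent Let $\cP_n$ denote the set of integer sequences $\lambda=(\lambda_1,\ldots,\lambda_{n-1})$ such that $D\geq\lambda_1\geq\cdots\geq\lambda_{n-1}\geq0$. Let $m_\lambda$ denote the number of semistandard tableaux of shape $\lambda$ on $n-1$ letters. Thus $m_\lambda$ is the dimension of a simple $\gl_{n-1}$-module.
\medskip

\noindent We recall the algebra $U=U_q(\gl_n)$. It has generators $e_i,f_i$ $(1\leq i\leq n-1)$ and commuting invertible generators $K_1,\ldots,K_n$. A vector has {\it weight} $\nu$ whenever each $K_l$ acts on it as $q^{\nu_l}$. The generator $e_i$ adds $\delta_i$ to the weight and $f_i$ subtracts it, where $\delta_i$ has $1$ in coordinate $i$, $-1$ in coordinate $i+1$, and $0$ elsewhere. The other relations are
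\begin{align*}
&e_if_i-f_ie_i=(K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1})/\{1\},\qquad e_if_j=f_je_i\quad(i\not=j),\\
&e_ie_j=e_je_i\quad(|i-j|\geq2),\qquad e_i^2e_j-[2]e_ie_je_i+e_je_i^2=0\quad(|i-j|=1),
\end{align*}
together with the last two for $f$ in place of $e$. Let $Q$ denote the lattice spanned by the $\delta_i$, and let $U_0$ denote the subalgebra of $U$ consisting of the elements of weight zero. The {\it Casimir element}
\begin{align*}
\Omega_i=\{1\}^2f_ie_i+qK_iK_{i+1}^{-1}+q^{-1}K_i^{-1}K_{i+1}
\end{align*}
commutes with $e_j,f_j$ unless $j=i\pm1$. For a partition $\Lambda$ with at most $n$ parts, let $L(\Lambda)$ denote the simple $U$-module with highest weight $\Lambda$.

\begin{lemma}\label{lem:U} {\rm (See \cite[Chapters 6, 7]{KS}).} The following {\rm (i)--(iii)} hold.
\begin{enumerate}
\item[\rm (i)] There is a central $C\in U$ that acts on each $L(\Lambda)$ as $\sum_lq^{2(\Lambda_l-l)}$.
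\item[\rm (ii)] Weight multiplicities, branching rules, and tensor products for the $L(\Lambda)$ are as for $\gl_n$.
\item[\rm (iii)] Restrict $L(\Lambda)$ to the copy of $U_q(\gl_2)$ containing $e_i,f_i$. On a summand with highest weight $(m,j)$, the element $\Omega_i$ acts as $\la m-j+1\ra$. Each of $e_{i+1},f_{i-1}$ maps this summand into the summands with highest weight $(m+1,j)$ or $(m,j+1)$. Each of $f_{i+1},e_{i-1}$ maps it into those with highest weight $(m-1,j)$ or $(m,j-1)$.
\end{enumerate}
\end{lemma}

\noindent We recall the Links--Gould representation. Let $S^k$ denote the $k$th $q$-symmetric power of the vector module for $U_q(\gl(1|D))$. For $k\geq D$ it has dimension $2^D$, and it is the specialization at $k$ of a single module $V$ defined over $\mathbb Q(q,x)$. Up to conventions, $V$ is the module used in \cite{DW,LG}. We have $V\otimes V=V_0\oplus\cdots\oplus V_D$, where $V_j$ specializes to the summand of $S^k\otimes S^k$ of shape $(2k-j,j)$. The braiding acts on $V_j$ as a fixed scalar times $\tau_j^{-1}$.

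\begin{definition}\rm Let $\Br_n$ denote the braid group with generators $\sigma_1,\ldots,\sigma_{n-1}$. Let $\rho_n:\F\Br_n\to{\rm End}(V^{\otimes n})$ denote the representation in which $\sigma_i$ acts on the tensor factors $i,i+1$, as the scalar $\tau_j$ on $V_j$ $(0\leq j\leq D)$.
\end{definition}

\noindent Our results are unchanged if each $\sigma_i$ is inverted or multiplied by a common nonzero scalar.

\begin{lemma}\label{lem:Howe} {\rm (See \cite{TVW,WZ}).} For $k\geq D$, the module $(S^k)^{\otimes n}$ is the $U$-weight space of weight $(k,\ldots,k)$ in
\begin{align*}
\bigoplus_\Lambda L'(\Lambda)\otimes L(\Lambda).
\end{align*}
The sum is over the partitions $\Lambda$ of $nk$ that have at most $n$ parts and $\Lambda_2\leq D$. The $L'(\Lambda)$ are mutually nonisomorphic simple $U_q(\gl(1|D))$-modules. The element $\Omega_i$ acts on the tensor factors $i,i+1$, as $\la2k+1-2j\ra$ on the summand of shape $(2k-j,j)$.
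\end{lemma}

\noindent Since the category of these modules is ribbon, the full twist in $\Br_n$ acts as a scalar on each isotypic component of $(S^k)^{\otimes n}$.

\section{The element $Z$ and the Boltzmann pair}

In this section we restate the mechanism of \cite[Sections 7--12]{NT} without reference to a graph. Let $A,B$ denote elements of an $\F$-algebra such that
\begin{align}\label{eq:min}
\prod_{j=0}^D(A-\vartheta_j)=0,\qquad\qquad\prod_{j=0}^D(B-\vartheta_j)=0.
\end{align}
Let $E_j$ (resp.\ $E_j^*$) denote the idempotent of $A$ (resp.\ $B$) for $\vartheta_j$. We assume that
\begin{align}\label{eq:tri}
E_jBE_l=0,\qquad E^*_jAE^*_l=0\qquad\qquad(|j-l|>1).
\end{align}

\begin{definition}\rm Define
\begin{align*}
Z&=\sum_{j=0}^Dp_jp_{j+1}E_jBE_j,&Z^*&=\sum_{j=0}^Dp_jp_{j+1}E^*_jAE^*_j,\\
W&=\sum_{j=0}^D\tau_jE_j,&W^*&=\sum_{j=0}^D\tau_jE^*_j.
\end{align*}
As in \cite{NT}, the pair $W,W^*$ is called a {\it Boltzmann pair}.
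\end{definition}

\noindent The equation $Z=Z^*$ is \eqref{eq:intro}. Our $Z$ is $\la1\ra$ times the one in \cite{NT}.

\begin{proposition}\label{prop:braid} The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $Z=Z^*$;
\item[\rm (ii)] $WW^*A=BWW^*$;
\item[\rm (iii)] $WW^*W=W^*WW^*$.
\end{enumerate}
\end{proposition}
\begin{proof} For $|j-l|=1$ we have $\tau_l/\tau_j=(q^{-1}\vartheta_l-q\vartheta_j)/\{2\}$. Comparing blocks with respect to the $E_j$, and then the $E^*_j$, we obtain
\begin{align*}
W^{-1}BW=\frac{Z}{\la1\ra}-\frac{qAB-q^{-1}BA}{\{2\}},\qquad
W^*A(W^*)^{-1}=\frac{Z^*}{\la1\ra}-\frac{qAB-q^{-1}BA}{\{2\}}.
\end{align*}
Thus (i) and (ii) are equivalent. One polynomial sends $A\mapsto W$ and $B\mapsto W^*$, and another sends $W\mapsto A$ and $W^*\mapsto B$. Thus (ii) and (iii) are equivalent.
\end{proof}

\begin{proposition}\label{prop:AW} Assume that $Z=Z^*$. Then $Z$ commutes with $A,B$, and
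\begin{align}\label{eq:AW}
B^2A-\la2\ra BAB+AB^2+\{2\}^2A=\{1\}^2Z(\la1\ra-B).
\end{align}
\end{proposition}
\begin{proof} By construction $Z$ commutes with $A$, and $Z^*$ commutes with $B$. Multiply the left side of \eqref{eq:AW} by $E^*_j$ and $E^*_l$ on the two sides. The result is $E^*_jAE^*_l$ times $\vartheta_j^2-\la2\ra\vartheta_j\vartheta_l+\vartheta_l^2+\{2\}^2$. This scalar is $0$ if $|j-l|=1$, and it is $\{1\}^2p_jp_{j+1}(\la1\ra-\vartheta_j)$ if $j=l$. The result follows from \eqref{eq:tri}.
\end{proof}

\section{The algebra on three strands}

\begin{definition}\rm Let $\cA$ denote the algebra with generators $A,B$ and relations \eqref{eq:min}, \eqref{eq:tri}, $Z=Z^*$.
\end{definition}

\noindent In this section we describe $\cA$. Similar block computations appear in \cite[Section 15]{NT} and \cite[Section 4]{CPVZ}. Define $B^+=\sum_jE_{j+1}BE_j$ and $B^-=\sum_jE_jBE_{j+1}$, so that
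\begin{align}\label{eq:B}
B=B^++B^-+Z\sum_{j=0}^D\frac{E_j}{p_jp_{j+1}}.
\end{align}
Abbreviate $y_j=2j-2\alpha-1$, $\gamma_j=\{y_j-2\}\{y_j\}$, $w_j=p_j^2$, and
\begin{align*}
h_j=Z^2/w_j+(Z+4)w_j-w_j^2.
\end{align*}

\begin{lemma}\label{lem:omega} There is a central $\omega\in\cA$ such that for $0\leq j\leq D$,
\begin{align}\label{eq:updown}
\gamma_jB^+B^-E_j=(\omega-h_j)E_j,\qquad\gamma_{j+1}B^-B^+E_j=(\omega-h_{j+1})E_j.
\end{align}
Moreover,
\begin{align}\label{eq:prod}
\prod_{r=0}^j(\omega-h_r)E_j=0,\qquad\qquad\prod_{t=j+1}^{D+1}(\omega-h_t)E_j=0.
\end{align}
\end{lemma}
\begin{proof} Multiply \eqref{eq:AW} by $E_j$ on both sides. Using \eqref{eq:B} and $\vartheta_j=\la y_j\ra$, we get
\begin{align*}
\{y_j-2\}B^+B^-E_j-\{y_j+2\}B^-B^+E_j=\{1\}\Bigl(Z-\frac{Z^2}{w_jw_{j+1}}-\la1\ra\vartheta_j\Bigr)E_j.
\end{align*}
Multiply this by $\{y_j\}$. Since $w_{j+1}-w_j=\{1\}\{y_j\}$ and $w_j+w_{j+1}=\la1\ra\vartheta_j+4$, the right side becomes $(h_{j+1}-h_j)E_j$. Therefore
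\begin{align*}
(\gamma_jB^+B^-+h_j)E_j=(\gamma_{j+1}B^-B^++h_{j+1})E_j.
\end{align*}
Call this common value $\omega_j$, and put $\omega=\sum_j\omega_j$. Then \eqref{eq:updown} holds and $\omega$ commutes with $A$. Using the left expression for $\omega_{j+1}$ and the right one for $\omega_j$, we get $\omega_{j+1}B^+=B^+\omega_j$ and $B^-\omega_{j+1}=\omega_jB^-$. So $\omega$ is central. To get \eqref{eq:prod}, apply \eqref{eq:updown} repeatedly to $(B^+)^{j+1}(B^-)^{j+1}E_j=0$ and $(B^-)^{D+1-j}(B^+)^{D+1-j}E_j=0$.
\end{proof}

\begin{theorem}\label{thm:A} The algebra $\cA$ is semisimple. On each simple $\cA$-module, the eigenvalues of $A$ are $\vartheta_r,\ldots,\vartheta_{t-1}$ for some $0\leq r<t\leq D+1$, each with multiplicity one. Up to isomorphism, there is at most one simple module for each pair $r,t$.
\end{theorem}
\begin{proof} For $0\leq r<t\leq D+1$ we have
\begin{align}\label{eq:hh}
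h_t-h_r=\frac{w_r-w_t}{w_rw_t}(Z-\zeta^+_{r,t})(Z-\zeta^-_{r,t}),
\end{align}
where $\zeta^+_{r,t}=p_rp_t\la2\alpha+2-r-t\ra$ and $\zeta^-_{r,t}=p_rp_t\la t-r\ra$. Note that
$p_rp_t=\la2\alpha+2-r-t\ra+\la t-r\ra$. Comparing the coefficients of the powers of $x$, we find that the scalars $\zeta^\pm_{r,t}$ are mutually distinct.

Take the resultant with respect to $\omega$ of the two polynomials in \eqref{eq:prod}. This gives
\begin{align}\label{eq:res}
\prod_{r\leq j<t}(h_t-h_r)E_j=0\qquad\qquad(0\leq j\leq D).
\end{align}
So $Z$ is diagonalizable, and $\cA$ is the direct sum of the ideals on which $Z=\zeta^\pm_{r,t}$. On such an ideal the elements $h_0,\ldots,h_{D+1}$ are scalars, and the only equality among them is $h_r=h_t$. By \eqref{eq:prod} we then have $\omega=h_r$, and $E_j=0$ unless $r\leq j<t$. By \eqref{eq:updown}, $B^+B^-E_j$ and $B^-B^+E_{j-1}$ are the same nonzero multiple of $E_j$ and $E_{j-1}$ for $r<j<t$. So the ideal is zero or a full matrix algebra of size $t-r$.

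Suppose that the ideal is nonzero. By Proposition \ref{prop:braid}(ii), $A$ and $B$ have the same trace on its simple module. By \eqref{eq:B},
\begin{align*}
\sum_{j=r}^{t-1}\vartheta_j=\zeta^\pm_{r,t}\sum_{j=r}^{t-1}\frac1{p_jp_{j+1}}.
\end{align*}
The left side has degree $2$ in $x$. For $\zeta^-_{r,t}$ the right side has degree at most $0$. So only $\zeta^+_{r,t}$ occurs.
\end{proof}

\begin{remark}\label{rem:AWB}\rm In \cite[Section 2]{CPVZ} it is asked whether the Askey--Wilson braid algebra for spin $s$ is finite-dimensional. The answer is yes. Take $D=2s$ and $x=q^{-1}$. The generators $g_1,g_2$ of that algebra satisfy \eqref{eq:min}, \eqref{eq:tri} by \cite[Sections 2, 4]{CPVZ}, and they satisfy Proposition \ref{prop:braid}(iii). Everything above through \eqref{eq:res} remains valid for this $x$, except that the $\zeta^\pm_{r,t}$ need not be distinct. By \eqref{eq:prod}, \eqref{eq:hh}, \eqref{eq:res} the algebra $\F[Z,\omega]$ is finite-dimensional. By \eqref{eq:B}, \eqref{eq:updown} each $E_l\cA E_j$ is spanned over $\F[Z,\omega]$ by $E_l(B^\pm)^{|l-j|}E_j$.
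\end{remark}

\section{A category of $U$-modules}

A weight $\mu$ is called {\it positive} whenever each $\mu_l$ has the form $m\alpha+r$ with $m,r\in\ZZ$ and $m>0$. In this case every weight in $\mu+Q$ is positive. A vector of weight $\nu$ has {\it $i$-level} $j$ whenever $\Omega_i$ acts on it as $\la\nu_i+\nu_{i+1}+1-2j\ra$.

\begin{definition}\rm For positive $\mu$, let $\cO(\mu)$ denote the category of $U$-modules $N=\bigoplus_{\nu\in\mu+Q}N_\nu$ such that for all $\nu$ and $i$, the weight space $N_\nu$ is spanned by vectors with $i$-level in $\{0,\ldots,D\}$. For $N\not=0$, let $c_i(N)$ denote the least $i$-level that occurs in $N$.
\end{definition}

\noindent We do not assume that the $N_\nu$ are finite-dimensional. On a vector of weight $\nu$ and $i$-level $j$,
\begin{align}\label{eq:ef}
f_ie_i=[\nu_i-j+1][\nu_{i+1}-j],\qquad e_if_i=[\nu_i-j][\nu_{i+1}-j+1].
\end{align}

\begin{lemma}\label{lem:bij} Let $N\in\cO(\mu)$. Then $e_i,f_i$ act bijectively on $N$, and on each weight space their inverses are given by elements of $U$. The map $N'\mapsto N'_\mu$ is a bijection from the submodules of $N$ to the $U_0$-submodules of $N_\mu$.
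\end{lemma}
\begin{proof} The scalars in \eqref{eq:ef} are nonzero since $\nu$ is positive. This gives the first assertion, which shows that a submodule is determined by any one weight space. For a $U_0$-submodule $M$ of $N_\mu$ we have $(UM)_\mu=M$.
\end{proof}

\noindent We now give an example. Let $\mathcal C$ denote the $U$-module with a basis of vectors $v_\nu$ of weight $\nu$, for $\nu\in(\ZZ\alpha+\ZZ)^n$, such that
\begin{align*}
e_iv_\nu=[\nu_{i+1}]v_{\nu+\delta_i},\qquad\qquad f_iv_\nu=[\nu_i]v_{\nu-\delta_i}.
\end{align*}
Let $\mathcal E=\bigoplus_{r=0}^nL(1^r)$ denote the quantum exterior algebra.

\begin{definition}\rm Let $\cN(\mu)$ denote the sum of the weight spaces of $\mathcal C\otimes\mathcal E^{\otimes D}$ for the weights in $\mu+Q$. Let $T(\mu)$ denote the image of $U_0$ in ${\rm End}(\cN(\mu)_\mu)$.
\end{definition}

\begin{proposition}\label{prop:std} Let $n\geq2$, and let $\mu$ be positive. Then $\cN(\mu)\in\cO(\mu)$, and the following {\rm (i)--(iii)} hold.
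\begin{enumerate}
\item[\rm (i)] $T(\mu)$ is semisimple. Its simple modules $M_\lambda$ are indexed by $\lambda\in\cP_n$, and $\dim M_\lambda=m_\lambda$. The element $C$ acts on them as mutually distinct scalars.
\item[\rm (ii)] The least $i$-level on $M_\lambda$ is $\lambda_{n-1}$. For $n=3$ the $i$-levels on $M_\lambda$ are $\lambda_2,\ldots,\lambda_1$, each with multiplicity one.
\item[\rm (iii)] On $\cN(\mu)$, each of $e_{i+1},f_{i-1}$ sends $i$-level $j$ into the sum of $i$-levels $j,j+1$. Each of $f_{i+1},e_{i-1}$ sends it into the sum of $i$-levels $j,j-1$.
\end{enumerate}
\end{proposition}
\begin{proof} Specialize at a large $k$, and let $\bar\mu$ denote the resulting weight. The vectors $v_\nu$ with $\nu$ nonnegative span a submodule $\bigoplus_mL(m)$ of the specialized $\mathcal C$. So $\cN(\mu)_\mu$ specializes to the $\bar\mu$-weight space of $\bigoplus_mL(m)\otimes\mathcal E^{\otimes D}$, as a $U_0$-module. By the Pieri rule, the constituents that meet this weight space are the $L(\Lambda)$ with $\Lambda=(\sum_l\bar\mu_l-\sum_l\lambda_l,\ \lambda)$ and $\lambda\in\cP_n$.

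For large $k$, a semistandard tableau of shape $\Lambda$ and content $\bar\mu$ is determined by deleting its first row. What remains is an arbitrary semistandard tableau of shape $\lambda$ on the letters $2,\ldots,n$. The corresponding $1$-level is the number of letters $2$ in it. The $i$-levels are found by permuting $\bar\mu$. By Lemma \ref{lem:U}, all the assertions hold after specialization.

The condition on levels, assertion (iii), and the minimal polynomial of $C$ are matrix identities, so they hold before specialization. The eigenvalue of $C$ for $\lambda$ has the $x$-free part $\sum_lq^{2(\lambda_l-l-1)}$, so these eigenvalues are distinct. Choose words in the generators that give a basis of $T(\mu)$. By Cramer's rule they give a basis of the specialized algebra for all large $k$. So the trace form of $T(\mu)$ is nondegenerate. The eigenspace of $C$ in $T(\mu)$ for $\lambda$ has dimension $m_\lambda^2$. Its center has dimension one, since this dimension cannot drop under specialization. This proves (i). Assertion (ii) follows because the rank of an idempotent is preserved by specialization.
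\end{proof}

\noindent By Lemma \ref{lem:bij} and Proposition \ref{prop:std}, the module $\cN(\mu)$ is semisimple. For each $\lambda\in\cP_n$ choose a simple summand $N(\lambda)$ with $N(\lambda)_\mu\cong M_\lambda$. Applying Proposition \ref{prop:std} at each weight, we get $c_i(N(\lambda))=\lambda_{n-1}$ for all $i$.
\medskip

\noindent Put $\mu^0=(\alpha,\ldots,\alpha)$. On a weight space of weight $\mu^0$, the element $\Omega_i$ acts as $\vartheta_j$ on $i$-level $j$. Let $W_i$ denote the polynomial in $\Omega_i$ that acts as $\tau_j$ on $i$-level $j$.

\begin{proposition}\label{prop:compare} The map $\rho_n(\sigma_i)\mapsto W_i$ extends to an isomorphism from $\rho_n(\F\Br_n)$ onto the subalgebra of $T(\mu^0)$ generated by the $\Omega_i$. For $n=3$, the element $(W_2W_1)^3$ is central in $T(\mu^0)$.
\end{proposition}
\begin{proof} Let $g$ be a noncommutative polynomial over $\mathbb Q(q,x)$, and specialize at a large $k$. By Lemma \ref{lem:Howe} and the previous proof, each of $g(\rho_n(\sigma_1),\ldots)$ and $g(W_1,\ldots)$ specializes to zero if and only if $g(W_1,\ldots)$ vanishes on the $(k,\ldots,k)$-weight space of every $L(\Lambda)$ with $\Lambda_2\leq D$. So one is zero if and only if the other is. The last assertion holds after specialization by the comment below Lemma \ref{lem:Howe}, and therefore it holds before.
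\end{proof}

\section{The category $\cO(\mu)$ is semisimple}

Throughout this section, $\mu$ is positive and $n\geq2$. The following is a case of twisted localization \cite{Mathieu}.

\begin{lemma}\label{lem:twist} Let $N\in\cO(\mu)$. There is a second $U$-module structure $\widetilde N$ on the vector space $N$, with the following properties.
\begin{enumerate}
\item[\rm (i)] $N_\nu$ has weight $\nu-\mu_1\delta_1$ in $\widetilde N$, and $e_1,\Omega_1$ act on $\widetilde N$ as they do on $N$.
\item[\rm (ii)] $\widetilde N$ is spanned by weight vectors with $i$-level in $\{c_i(N),\ldots,D\}$, for each $i$.
\item[\rm (iii)] The submodules of $N$ are the submodules of $\widetilde N$ that are stable under $e_1^{-1}$. Every endomorphism of $N$ is an endomorphism of $\widetilde N$.
\end{enumerate}
\end{lemma}
\begin{proof} For $z\in\ZZ$ consider the conjugation $u\mapsto e_1^{-z}ue_1^z$. It sends
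\begin{align}\label{eq:conj}
K_1\mapsto q^zK_1,\qquad K_2\mapsto q^{-z}K_2,\qquad e_2\mapsto[z]e_1^{-1}e_2e_1-[z-1]e_2,
\end{align}
where the last formula comes from the Serre relation. It fixes $\Omega_1$, and this determines the image of
\begin{align*}
f_1=\{1\}^{-2}(\Omega_1-qK_1K_2^{-1}-q^{-1}K_1^{-1}K_2)e_1^{-1}.
\end{align*}
It fixes the other generators. All these images are Laurent polynomials in $q^z$. For $z\in\ZZ$ they satisfy the relations of $U$, and the polynomial equations that express (ii). So they satisfy these for every nonzero value of $q^z$. Take $z=-\mu_1$. For the same reason, twisting by $-z$ undoes twisting by $z$, and this gives (iii).
\end{proof}

\noindent The first coordinate of a weight of $\widetilde N$ is an integer, which we call the {\it degree}. Assume that $N\not=0$ and write $c=c_1(N)$. Let ${\rm Top}(N)$ denote the span of the vectors in $\widetilde N$ with degree $c$ and $1$-level $c$. The map $e_1$ is bijective, preserves the $1$-level, and raises the degree by one. So the vectors of $1$-level $c$ span $\bigoplus_{m\in\ZZ}e_1^m{\rm Top}(N)$. In particular ${\rm Top}(N)\not=0$.

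Let $U'$ denote the copy of $U_q(\gl_{n-1})$ on the indices $2,\ldots,n$. Put $\mu'=(\mu_1+\mu_2-c,\mu_3,\ldots,\mu_n)$, which is positive.

\begin{lemma}\label{lem:top} ${\rm Top}(N)$ is a $U'$-module in $\cO(\mu')$. Let $S$ be a $U'$-submodule of ${\rm Top}(N)$, and let $N_S$ denote the submodule of $N$ generated by $S$. Then $N_S\cap{\rm Top}(N)=S$.
\end{lemma}
\begin{proof} In this proof $U$ acts as in $\widetilde N$. Let $N^+$ denote the set of vectors killed by a power of $f_1$. It is stable under $e_2,\ldots,e_{n-1},f_3,\ldots,f_{n-1}$, which commute with $f_1$. It is stable under $f_2$, because $f_1^{m+1}f_2=([m+1]f_1f_2-[m]f_2f_1)f_1^m$. By \eqref{eq:ef}, on the vectors of degree $d$ and $1$-level $j$ the map $f_1$ is zero if $d=j$ and injective otherwise. So $N^+$ is spanned by the vectors with $d\geq j$, and hence it is stable under $e_1$ as well. Thus $N^+$ is a submodule of $\widetilde N$. Its least degree is $c$, and its part of degree $c$ is ${\rm Top}(N)$. With Lemma \ref{lem:twist}(ii), this gives the first assertion.

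We have $f_1{\rm Top}(N)=0$. By the triangular decomposition of $U$, the part of $US$ of degree $c$ is $S$. By the formulas for conjugation by powers of $e_1$, the space $\bigcup_{m\geq0}e_1^{-m}US$ is stable under $U$. By Lemma \ref{lem:twist}(iii) it equals $N_S$. Let $v\in{\rm Top}(N)$ with $e_1^mv\in US$. By \eqref{eq:ef}, $f_1^me_1^m$ acts as a nonzero scalar on each weight component of $v$. Therefore $v\in US$, so $v\in S$.
\end{proof}

\begin{lemma}\label{lem:unique} Let $N\in\cO(\mu)$ be simple. Then ${\rm Top}(N)$ is simple. Moreover $N$ is determined up to isomorphism by $c_1(N)$ and ${\rm Top}(N)$.
\end{lemma}
\begin{proof} The first assertion follows from Lemma \ref{lem:top}. Let $N'$ be simple, with $c_1(N')=c_1(N)$ and ${\rm Top}(N')\cong{\rm Top}(N)$. Let $S\subseteq{\rm Top}(N\oplus N')$ be the graph of an isomorphism. By Lemma \ref{lem:top}, $S$ generates a submodule of $N\oplus N'$ other than $0,N,N',N\oplus N'$. So $N\cong N'$.
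\end{proof}

\begin{theorem}\label{thm:O} Every module in $\cO(\mu)$ is a direct sum of copies of the modules $N(\lambda)$, $\lambda\in\cP_n$.
\end{theorem}
\begin{proof} We use induction on $n$. For $n=1$ the category consists of vector spaces, and there is one simple object.

We first find the simple modules. For $n=2$, Lemma \ref{lem:unique} shows that there are at most $D+1=|\cP_2|$ of them. Let $n\geq3$, and let $N$ be simple with $c_1(N)\leq c_2(N)$. By Lemma \ref{lem:unique} and induction, ${\rm Top}(N)\cong N(\eta)$ for some $\eta\in\cP_{n-1}$. By Lemma \ref{lem:twist}(ii) we have $\eta_{n-2}\geq c_2(N)\geq c_1(N)$, so $(\eta,c_1(N))\in\cP_n$. By Lemma \ref{lem:unique} there are at most $|\cP_n|$ such $N$. The $N(\lambda)$ are $|\cP_n|$ examples, so there are no others.

We must exclude $c_1(N)>c_2(N)$. For $n=3$, twist $N$ by the automorphism $e_i\leftrightarrow f_{3-i}$, $K_l\mapsto K_{4-l}$. This gives a simple module with $c_1<c_2$ for the reversed weight, contrary to the previous paragraph. For $n\geq4$, restrict $N$ to the copy of $U_q(\gl_3)$ on the indices $1,2,3$. The theorem for $n=3$ gives $c_1(N)=c_2(N)$. So every simple module is some $N(\lambda)$, and $C$ separates the simple modules.

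Now let $N\not=0$ be arbitrary, and write $c=c_1(N)$. By induction, ${\rm Top}(N)$ is a sum of simple $U'$-modules $S$. Each $S$ has finite-dimensional weight spaces. By Lemmas \ref{lem:twist}(iii), \ref{lem:top} the action of $C$ on $N$ induces an endomorphism of $S$. So $C$ is a scalar on $S$, and hence on $N_S$. A proper submodule of $N_S$ meets $S$ in $0$, so it has no vector of $1$-level $c$. Hence $N_S$ has a unique maximal submodule $R$, and $c_1(N_S/R)=c$. If $R\not=0$, then $R$ has a simple subquotient with $c_1>c$ and the same eigenvalue of $C$ as $N_S/R$. This is impossible, so $N_S$ is simple.

The sum $N'$ of the $N_S$ is therefore a direct sum of simple modules with $c_1=c$. The quotient $N/N'$ has no vector of $1$-level $c$. By descending induction on $c$, it is a direct sum of simple modules with $c_1>c$. The eigenvalues of $C$ on $N'$ and $N/N'$ are disjoint, so the extension splits.
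\end{proof}

\section{Two Casimir elements suffice}

In this section $n=3$. We apply the results about $Z$.

\begin{proposition}\label{prop:gen} Let $\nu\in(\alpha+\ZZ)^3$ with $\nu_1+\nu_2+\nu_3\in3\alpha+3\ZZ$. Then $T(\nu)$ is generated by $\Omega_1,\Omega_2$.
\end{proposition}
\begin{proof} Let $G$ denote the free algebra on two generators, acting through $\Omega_1,\Omega_2$. By Proposition \ref{prop:std}(ii), $\Omega_1$ has different spectra on different $N(\lambda)_\nu$. By the density theorem, it suffices to show that each $N(\lambda)_\nu$ is a simple $G$-module.

First assume that $\nu=(\alpha+m,\alpha+m,\alpha+m)$. Replacing $x$ by $xq^m$, we may assume that $m=0$. The elements $A=\Omega_1$, $B=\Omega_2$ satisfy \eqref{eq:min}. They satisfy \eqref{eq:tri} by Proposition \ref{prop:std}(iii). Their Boltzmann pair is $W_1,W_2$, which satisfies the braid relation by Proposition \ref{prop:compare}. By Proposition \ref{prop:braid} we have $Z=Z^*$, so $M_\lambda$ is an $\cA$-module. By Theorem \ref{thm:A} and Proposition \ref{prop:std}(ii), it is a direct sum of simple $\cA$-modules whose intervals $\{r,\ldots,t-1\}$ are disjoint. By Proposition \ref{prop:compare}, $(W^*W)^3$ acts on $M_\lambda$ as a scalar $z$. Take determinants on a summand. Since $W,W^*$ are conjugate there, we get
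\begin{align*}
z^{t-r}=\prod_{j=r}^{t-1}\tau_j^6.
\end{align*}
The right side has degree $6(t-r)(r+t-1)$ in $x$. So $r+t$ is the same for all the summands. The intervals are disjoint, so there is only one summand.

Every $\nu$ in the statement lies in the same coset of $Q$ as a weight of the above form. So it remains to show that simplicity is unaffected by $\nu\mapsto\nu+\delta_i$. We treat $i=1$; the case $i=2$ follows by the automorphism $e_i\leftrightarrow f_{3-i}$, $K_l\mapsto K_{4-l}$. On $N(\lambda)$ write $e_2=e'+e''$ and $f_2=f'+f''$, where $e',f'$ preserve the $1$-level, $e''$ raises it by one, and $f''$ lowers it by one. In each weight space the $1$-level spaces have dimension one, and $\Omega_2$ is tridiagonal with respect to them. Its off-diagonal entries are those of $\{1\}^2f'e''$ and $\{1\}^2f''e'$. So $N(\lambda)_\nu$ is a simple $G$-module if and only if all these entries are nonzero.

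The bijections $e_1,f_1$ preserve the $1$-level. Therefore $e_1$ commutes with $f',f''$, and $f_1$ commutes with $e',e''$. So each of $e',e'',f',f''$ vanishes on a given weight and level if and only if it vanishes on the same level after $\delta_1$ is added to the weight. A product of maps between one-dimensional spaces is nonzero if and only if each factor is nonzero. The result follows.
\end{proof}

\section{Moving the weight}

From now on $n\geq2$ is arbitrary and $\cN=\cN(\mu^0)$. Let $A_i\in T(\mu^0)$ denote the action of $\Omega_i$, and put $A_0=A_n=0$. Let $T_{h,l}$ denote the subalgebra generated by the $A_i$ with $h\leq i\leq l$ and $1\leq i\leq n-1$. Define
\begin{align*}
(X_i,Y_i)=(e_i,f_i)\quad\mbox{for $i$ odd},\qquad\qquad(X_i,Y_i)=(f_i,e_i)\quad\mbox{for $i$ even}.
\end{align*}
Apart from the relations that define the weights, the relations of $U$ fall into three groups:
\begin{enumerate}
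\item[(a)] $X_iX_j=X_jX_i$ for all $i,j$;
\item[(b)] relations in the $X_j$ and a single $Y_i$, namely the commutator of $X_i,Y_i$, the Serre relations for $X_{i\pm1},Y_i$, and $X_jY_i=Y_iX_j$ for $|i-j|\geq2$;
\item[(c)] $Y_iY_j=Y_jY_i$ for all $i,j$.
\end{enumerate}
For $k\in\ZZ^{n-1}$ write $X^k=\prod_iX_i^{k_i}$, and put $k_l=0$ for $l\notin\{1,\ldots,n-1\}$. By Lemma \ref{lem:bij}, the maps $X^k$ identify $\cN_{\mu^0}$ with each of the weight spaces of $\cN$.

\begin{definition}\rm The operator $X^{-k}\Omega_iX^k$ on $\cN_{\mu^0}$ depends only on $i,k_{i-1},k_{i+1}$. We denote it by $a_i(k_{i-1},k_{i+1})$.
\end{definition}

\noindent Thus $a_i(0,0)=A_i$. By the Serre relations, as in \eqref{eq:conj}, $a_i(u,v)$ is a Laurent polynomial in $q^u,q^v$ with coefficients in $T(\mu^0)$. For $m\in\cN_{\mu^0}$ we have
\begin{align}\label{eq:Y}
Y_iX^km=\{1\}^{-2}X_i^{-1}X^k\bigl(a_i(k_{i-1},k_{i+1})-s_i(k)\bigr)m.
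\end{align}
Here $s_i(k)=\la\nu_i-\nu_{i+1}+(-1)^i\ra$, where $\nu$ is the weight of $X^km$. This scalar depends only on $k_{i-1},k_i,k_{i+1}$.

\begin{lemma}\label{lem:move} Let $t,u,v\in\ZZ$. Then {\rm (i)--(iii)} hold whenever the terms are defined.
\begin{enumerate}
\item[\rm (i)] If $u\in3\ZZ$, then $a_h(u,v)$ and $a_{h+1}(t,0)$ are polynomials in $a_h(u,0)$ and $A_{h+1}$.
\item[\rm (ii)] If $v\in3\ZZ$, then $a_h(u,v)$ and $a_{h-1}(0,t)$ are polynomials in $a_h(0,v)$ and $A_{h-1}$.
\item[\rm (iii)] $a_h(u,0)\in T_{h-1,h}$, $a_h(0,v)\in T_{h,h+1}$, and $a_h(u,v)\in T_{h-1,h+1}$. The same holds for the coefficients of these Laurent polynomials.
\end{enumerate}
\end{lemma}
\begin{proof} (i) Consider the weight space $X_{h-1}^u\cN_{\mu^0}$. Its weight has coordinates $(\alpha\pm u,\alpha,\alpha)$ in the positions $h,h+1,h+2$. Restrict $\cN$ to the copy of $U_q(\gl_3)$ on these positions. By Theorem \ref{thm:O} and Proposition \ref{prop:gen}, every element of weight zero in this copy acts on the weight space as a polynomial in $\Omega_h,\Omega_{h+1}$. By Lemma \ref{lem:bij}, this applies to $X_{h+1}^{-v}\Omega_hX_{h+1}^v$ and $X_h^{-t}\Omega_{h+1}X_h^t$. Now conjugate by $X_{h-1}^u$, which commutes with $\Omega_{h+1}$.

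\noindent (ii) Similar to (i).

\noindent (iii) The first two assertions follow from (ii) with $v=0$ and (i) with $u=0$. By these and (i), the third holds for $u\in3\ZZ$. A Laurent polynomial in $q^u,q^v$ whose values lie in a subspace for all $u,v\in3\ZZ$ has its coefficients in that subspace. The result follows.
\end{proof}

\begin{corollary}\label{cor:gen} The algebra $T(\mu^0)$ is generated by $A_1,\ldots,A_{n-1}$.
\end{corollary}
\begin{proof} By \eqref{eq:Y}, the algebra $T(\mu^0)$ is generated by the $a_i(u,v)$. Apply Lemma \ref{lem:move}(iii).
\end{proof}

\section{From four strands to $n$ strands}

Throughout this section $n\geq4$, and $M$ denotes an $\F\Br_n$-module that is annihilated by $\ker\rho_4\subseteq\F\Br_4\subseteq\F\Br_n$. Our goal is to make $M$ a weight space of a module in $\cO(\mu^0)$.

Any three consecutive generators $\sigma_{h-1},\sigma_h,\sigma_{h+1}$ are simultaneously conjugate to $\sigma_1,\sigma_2,\sigma_3$. Also $\ker\rho_n\cap\F\Br_4=\ker\rho_4$. By Proposition \ref{prop:compare}, for each $h$ there is an algebra homomorphism $T_{h-1,h+1}\to{\rm End}(M)$ that sends $W_i$ to the action of $\sigma_i$. These homomorphisms agree on the subalgebras generated by their common generators. Let $\hat A_i$ and $\hat a_i(u,v)$ denote the images of $A_i$ and $a_i(u,v)$; see Lemma \ref{lem:move}(iii). We will use the following two facts.
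\begin{enumerate}
\item[(F1)] An identity that takes place within one algebra $T_{h-1,h+1}$ remains valid on $M$. This applies to Lemma \ref{lem:move}(i),(ii).
\item[(F2)] $\hat A_i$ and $\hat A_j$ commute for $|i-j|\geq2$.
\end{enumerate}

\begin{proposition}\label{prop:far} For $k\in\ZZ^{n-1}$ and $j\geq i+2$, the operators $\hat a_i(k_{i-1},k_{i+1})$ and $\hat a_j(k_{j-1},k_{j+1})$ commute.
\end{proposition}
\begin{proof} The commutator is a Laurent polynomial in the $q^{k_l}$, so we may assume that every $k_l\in3\ZZ$. Put $v=k_{i+1}$. Define the algebras
\begin{align*}
\mathcal L=\F\bigl\la\hat A_{i-1},\ \hat a_i(0,v)\bigr\ra,\qquad\qquad
\mathcal R=\F\bigl\la\hat a_{i+2}(v,0),\ \hat A_{i+3},\ \hat A_{i+4},\ldots\bigr\ra.
\end{align*}
By Lemma \ref{lem:move}(ii) and (F1), the first operator lies in $\mathcal L$. By Lemma \ref{lem:move}(i), (F1), and induction on $h$, the algebra $\mathcal R$ contains $\hat a_h(k_{h-1},0)$ and $\hat a_h(k_{h-1},k_{h+1})$ for all $h\geq i+2$. So the second operator lies in $\mathcal R$.

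It remains to show that $\mathcal L$ commutes with $\mathcal R$. The elements $a_i(0,v)\in T_{i,i+1}$ and $a_{i+2}(v,0)\in T_{i+1,i+2}$ commute, since they are the conjugates of $\Omega_i,\Omega_{i+2}$ by $X_{i+1}^v$. This identity takes place in $T_{i,i+2}$, so it holds on $M$ by (F1). The other pairs of generators commute by (F2).
\end{proof}

\begin{proposition}\label{prop:N} There exists $N\in\cO(\mu^0)$ with $N_{\mu^0}=M$, such that $\Omega_i$ acts on $M$ as $\hat A_i$ for $1\leq i\leq n-1$.
\end{proposition}
\begin{proof} Let $N=\bigoplus_kX^kM$ be a direct sum of copies of $M$, indexed by $k\in\ZZ^{n-1}$. Give $X^kM$ the weight of $X^k\cN_{\mu^0}$. Let $X_i$ act by increasing $k_i$. Define $Y_i$ by \eqref{eq:Y}, with $\hat a_i$ in place of $a_i$.

The relations (a) are clear. On each $X^kM$, a relation (b) is an identity among the values of $\hat a_i$. It holds in $T_{i-1,i+1}$, so it holds on $M$ by (F1). For the same reason, $\Omega_i$ acts on $X^kM$ as $\hat a_i(k_{i-1},k_{i+1})$, and the $i$-levels lie in $\{0,\ldots,D\}$. By \eqref{eq:ef}, each $Y_i$ is bijective.

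We verify the relations (c). Let $|i-j|\geq2$. By Proposition \ref{prop:far}, $X_iY_i$ commutes with $X_jY_j$. Since $X_i$ commutes with $X_j,Y_j$ and $X_j$ commutes with $Y_i$, we get $Y_iY_j=Y_jY_i$.

Next consider $R_i=Y_iY_{i+1}-Y_{i+1}Y_i$. Its action on $X^kM$ is expressed in terms of the operators $\hat a_i(k_{i-1},\cdot)$ and $\hat a_{i+1}(\cdot,k_{i+2})$. If $k_{i-1}=0$, then the identity $R_i=0$ takes place in $T_{i,i+2}$. By (F1),
\begin{align}\label{eq:R}
R_iX^kM=0\qquad\mbox{whenever }k_{i-1}=0.
\end{align}
In particular $R_1=0$. Let $i\geq2$. The expression for $R_i$ does not involve $k_{i-2}$. So it suffices to show that $R_i$ vanishes on the sum $N'$ of the spaces $X^kM$ with $k_{i-2}=0$. The space $N'$ is stable under $Y_{i-1},Y_i,Y_{i+1}$. On $N'$ the map $Y_{i-1}$ commutes with $Y_i$, by \eqref{eq:R} applied to $R_{i-1}$. It commutes with $Y_{i+1}$ by the previous paragraph. So $Y_{i-1}$ commutes with $R_i$ on $N'$. The map $Y_{i-1}$ is bijective and lowers $k_{i-1}$ by one. By \eqref{eq:R}, the map $R_i$ vanishes on $N'$.
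\end{proof}

\section{The main theorem}

\begin{theorem}\label{thm:main} Let $D\geq1$ and $n\geq2$. Then {\rm (i)--(iv)} hold.
\begin{enumerate}
\item[\rm (i)] The image of $\rho_n$ is the centralizer of $U_q(\gl(1|D))$ on $V^{\otimes n}$. It is isomorphic to $\bigoplus_{\lambda\in\cP_n}{\rm Mat}_{m_\lambda}(\F)$, and its dimension is \eqref{eq:dim}.
\item[\rm (ii)] There is an isomorphism from $\cA$ onto the image of $\rho_3$ that sends $W\mapsto\rho_3(\sigma_1)$ and $W^*\mapsto\rho_3(\sigma_2)$.
\item[\rm (iii)] For $n\geq4$, the ideal $\ker\rho_n$ is generated by $\ker\rho_4$.
\item[\rm (iv)] The ideal $\ker\rho_4$ is not generated by $\ker\rho_3$.
\end{enumerate}
\end{theorem}
\begin{proof} (i) By Proposition \ref{prop:compare} and Corollary \ref{cor:gen}, the image is isomorphic to $T(\mu^0)$. Its structure is given in Proposition \ref{prop:std}. The dimension of the centralizer cannot drop under specialization, so it is at most $\sum_\lambda m_\lambda^2$ by Lemma \ref{lem:Howe}. Hence the image is the centralizer. The sum $\sum_\lambda m_\lambda^2$ counts the plane partitions in a box of size $(n-1)\times(n-1)\times D$. It equals \eqref{eq:dim} by the formula of MacMahon \cite[Sections 7.20, 7.21]{St}.

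\noindent (ii) By the proof of Proposition \ref{prop:gen}, the homomorphism exists and is surjective. By Theorem \ref{thm:A},
\begin{align*}
\dim\cA\leq\sum_{0\leq r<t\leq D+1}(t-r)^2=\sum_{\lambda\in\cP_3}m_\lambda^2.
\end{align*}
So the homomorphism is injective by (i).

\noindent (iii) Let $\mathcal I$ denote the ideal of $\F\Br_n$ generated by $\ker\rho_4$. Clearly $\mathcal I\subseteq\ker\rho_n$. Apply Proposition \ref{prop:N} to $M=\F\Br_n/\mathcal I$. By Theorem \ref{thm:O}, the resulting module $N$ is a direct sum of copies of summands of $\cN$. Therefore every relation among the $W_i$ on $\cN_{\mu^0}$ holds on $N_{\mu^0}=M$, where $W_i$ acts as $\sigma_i$. By Proposition \ref{prop:compare}, $\ker\rho_n$ annihilates $M$. So $\ker\rho_n\subseteq\mathcal I$.

\noindent (iv) There is a surjection $\Br_4\to\Br_3$ that sends $\sigma_1,\sigma_3\mapsto\sigma_1$ and $\sigma_2\mapsto\sigma_2$. Pull back the module $M_{(1,0)}$ along it. This gives a simple $\Br_4$-module of dimension $2$ that is annihilated by $\ker\rho_3$. No simple $\gl_3$-module has dimension $2$. By (i), this module is not annihilated by $\ker\rho_4$.
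\end{proof}

\begin{corollary}\label{cor:MW} For all $n$, the cubic algebra of Marin and Wagner on $n$ strands is isomorphic to $LG_n$. In particular it is semisimple, with dimension
\begin{align*}
\frac{(2n-2)!\,(2n-1)!}{\bigl((n-1)!\,n!\bigr)^2}.
\end{align*}
\end{corollary}
\begin{proof} Take $D=2$. The eigenvalues $1,-x^2,x^4q^{-2}$ of $\sigma_i$ have algebraically independent ratios. So $\rho_n$ is the generic Links--Gould representation, up to rescaling and extension of scalars. The algebra of \cite{MW} is the quotient of the braid group algebra by relations on at most four strands, and it coincides with $LG_n$ for $n\leq4$. Thus its defining ideal is generated by $\ker\rho_4$. Apply Theorem \ref{thm:main}(i),(iii).
\end{proof}

\section{Directions for future research}

\begin{problem}\rm Find generators for $\ker\rho_4$ in closed form, valid for all $D$. Decide whether the relations of $\cA$, together with the identities $a_1(0,v)a_3(v,0)=a_3(v,0)a_1(0,v)$ for $v\in\ZZ$, are enough.
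\end{problem}

\begin{problem}\rm Classify the Markov traces on the algebras $\rho_n(\F\Br_n)$ for $D\geq3$. Use this to decide which initial values, together with the four-strand relations, determine $LG^{D,1}$.
\end{problem}

\begin{problem}\rm Determine the pairs of complex numbers $q,x$ for which Theorem \ref{thm:main}(iii) remains true.
\end{problem}

\noindent The last problem is suggested by the spin models in \cite{NT}.

\begin{problem}\rm Consider the quotient of $\F\Br_n$ by the ideal generated by $\ker\rho_3$. Decide whether it is finite-dimensional for all $n$ and $D$, and find its simple modules.
\end{problem}

\end{document}
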